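\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ch}{\CC[[h]]}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\cart}{\mathfrak{h}}
\newcommand{\uqg}{U_h(\lie)}
\newcommand{\lqlie}{\mathfrak{L}_h(\lie)}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\qc}{\triangledown}

\begin{document}

\title{Quantum Lie algebras from Whitehead's lemma:\\
\Large a short proof of existence, uniqueness and $q$-antisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
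\maketitle

\begin{abstract}
A quantum Lie algebra $\lqlie$ is a submodule of the quantized enveloping
algebra $\uqg$ which deforms the simple Lie algebra $\lie$ and is stable under
certain symmetries. Delius and Gould showed that these algebras exist, are
unique up to isomorphism and have a $q$-antisymmetric product.

We prove all three statements by one short argument, valid for every $\lie$.
It rests on two classical facts: Whitehead's first lemma, and the uniqueness of
the Lie bracket among products invariant under all automorphisms of $\lie$.
The isomorphism turns out to be canonical, and $q$-antisymmetry is then a
formal consequence. No $R$-matrix, Clebsch--Gordan coefficients or case
distinctions are needed.
\end{abstract}

\section{Introduction}

A simple complex Lie algebra $\lie$ sits inside its enveloping algebra
$U(\lie)$ as a submodule for the adjoint action, and that action restricts to
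the bracket. Motivated by affine Toda field theory, Delius and H\"uffmann
\cite{DH} looked for the corresponding submodules of the Drinfel'd--Jimbo
algebra $\uqg$ and called them quantum Lie algebras $\lqlie$.

For $\mathfrak{sl}_2$ there is a basis $X^\pm,H$ in which, with $q=e^h$, the
non-zero products are \cite{DG}
\begin{align*}
[X^\pm,X^\mp]_h&=\pm H,& [H,H]_h&=2(q-q^{-1})H,\\
[H,X^\pm]_h&=\pm2q^{\pm1}X^\pm,& [X^\pm,H]_h&=\mp2q^{\mp1}X^\pm.
\end{align*}
Exchanging the two factors and replacing $q$ by $q^{-1}$ changes the sign of
each product. This property is called $q$-antisymmetry. Delius and Gould
\cite[Theorems 1 and 2]{DG} proved that for every $\lie$
\begin{enumerate}
\item a quantum Lie algebra $\lqlie$ exists,
\item any two of them are isomorphic,
\item each of them is $q$-antisymmetric.
\end{enumerate}
Our purpose is to give a simpler proof of these results.

Section~\ref{sec:prelim} fixes the notation and shows that module maps lift
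from $h=0$. In Section~\ref{sec:ab} we prove that any two suitably equivariant
deformations of $\lie$ are canonically isomorphic. Comparing such a
deformation with its conjugate opposite gives $q$-antisymmetry.
Section~\ref{sec:qlie} checks that every $\lqlie$ is a deformation of this
kind, which yields statements 2 and 3 (Theorem~\ref{thm:main}).
Section~\ref{sec:constr} obtains $\lqlie$ as the fixed space of an involution
of $\uqg$ (Theorem~\ref{thm:ex}).

The proof in \cite{DG} uses Drinfel'd's algebra isomorphism
$\uqg\cong U(\lie)[[h]]$, the decomposition of quantum tensor products, and
the multiplicity of $\lie$ in $\lie\ot\lie$, taken as known for each type. It
treats $\sln$ separately, by inspecting structure constants which extend
those computed in \cite{DGHZ}. For existence it uses the universal $R$-matrix
and then a symmetrization procedure from \cite{DH}. The later account
\cite{DGG} takes the same route to uniqueness, and we know of no other proof
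for general $\lie$. None of these tools appears below. Apart from the defining
formulas, the only thing we quote about $\uqg$ is that it is a flat
deformation of $U(\lie)$. On the other hand we do not compute structure
constants, nor do we classify the ``weak'' quantum Lie algebras of \cite{DG},
for which no symmetry is required.

Several ideas come from earlier work. From \cite{DG} we keep the view of the
product as a module map, the use of the diagram automorphism to single out one
product for $\sln$, and the observation that $q$-conjugation compensates for
exchanging the tensor factors. Brackets defined as module maps already occur
in the work of Donin and Gurevich \cite{DoG}, and Lyubashenko and Sudbery
\cite{LS} construct quantum Lie algebras of type $A$ from a different set of
axioms. Lemma~\ref{lem:lift} is the usual rigidity argument of deformation
theory (compare \cite[Ch.~XVIII]{Kas}). Lemma~\ref{lem:class} can also be read
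off from known multiplicities \cite{KW}. Its proof borrows from \cite{PRV} the
device of evaluating on the product of a highest and a lowest weight vector.
Correcting an approximate involution, as in Section~\ref{sec:constr}, is a
form of the standard lifting of idempotents; it is applied to the braiding in
\cite{DoG}.

\section{Preliminaries}\label{sec:prelim}

Let $\lie$ be a finite-dimensional simple complex Lie algebra, with Cartan
subalgebra $\cart$ and Cartan matrix $a_{ij}$. Let $d_i$ be the coprime
positive integers for which $d_ia_{ij}$ is symmetric, and put $q_i=e^{d_ih}$.
We use the conventions of \cite{DG}. Thus $U=\uqg$ is the $h$-adically
complete $\ch$-algebra with generators $x_i^\pm,h_i$ and relations
\begin{gather*}
h_ih_j=h_jh_i,\qquad h_ix_j^\pm-x_j^\pm h_i=\pm a_{ij}x_j^\pm,\\
x_i^+x_j^--x_j^-x_i^+=\delta_{ij}\,\frac{q_i^{h_i}-q_i^{-h_i}}{q_i-q_i^{-1}},\\
\sum_{k=0}^{1-a_{ij}}(-1)^k\begin{bmatrix}1-a_{ij}\\k\end{bmatrix}_{q_i}
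(x_i^\pm)^kx_j^\pm(x_i^\pm)^{1-a_{ij}-k}=0\qquad(i\neq j).
\end{gather*}
It is a topological Hopf algebra in which the $h_i$ are primitive and
\[
\Delta(x_i^\pm)=x_i^\pm\ot q_i^{-h_i/2}+q_i^{h_i/2}\ot x_i^\pm,\qquad
S(x_i^\pm)=-q_i^{\mp1}x_i^\pm,\qquad \epsilon(x_i^\pm)=0.
\]
Writing $\Delta(x)=\sum x_{(1)}\ot x_{(2)}$, the adjoint action is
$(\ad x)\,y=\sum x_{(1)}\,y\,S(x_{(2)})$.

For a $\ch$-module $M$ put $\ol M=M/hM$. The module is \emph{topologically
free} if $M\cong\ol M[[h]]$, or equivalently if it is $h$-adically complete,
separated and torsion free. We take as known that $U$ is topologically free
and that $\ol U=U(\lie)$ as a Hopf algebra \cite{CP,Kas}. In particular the
reduction $\ol M$ of a $U$-module is a $\lie$-module.

Write $\lambda\mapsto\tilde\lambda$ for the substitution $h\mapsto-h$ in $\ch$.
An additive map $\phi$ is \emph{$q$-linear} if
$\phi(\lambda a)=\tilde\lambda\,\phi(a)$. A \emph{$q$-conjugation} on a
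$\ch$-module is a $q$-linear involution which is the identity modulo $h$.

The relations of $U$ admit the following algebra automorphisms:
\begin{itemize}
\item the $q$-conjugation $\sim$, which fixes all $x_i^\pm$ and $h_i$;
\item the Cartan involution $\theta$, with $\theta(x_i^\pm)=x_i^\mp$ and
$\theta(h_i)=-h_i$;
\item for $\tau$ in the symmetry group $\Gamma$ of the Dynkin diagram, the
diagram automorphism with $\tau(x_i^\pm)=x_{\tau(i)}^\pm$ and
$\tau(h_i)=h_{\tau(i)}$.
\end{itemize}
Evaluation on the generators shows that $\tau$ is a Hopf algebra automorphism
commuting with $\sim$ and $\theta$, and that $\sim$ and $\theta$ each reverse
the coproduct and conjugate $S$ into $S^{-1}$. In particular
\begin{equation}\label{flip}
\Delta(\tilde x)=\sum\widetilde{x_{(2)}}\ot\widetilde{x_{(1)}},\qquad
S(\tilde x)=\widetilde{S^{-1}(x)}.
\end{equation}
Put $\tilde\theta={\sim}\circ\theta$ and $\tilde S={\sim}\circ S$. Let $G$ be
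the group of $\CC$-linear maps of $U$ generated by $\tilde\theta$, $\tilde S$
and $\Gamma$. The identities in the next proof go back to \cite{DH}.

\begin{lemma}\label{lem:G}
The group $G$ is finite, and conjugation by its elements permutes the
operators $\ad x$, $x\in U$.
\end{lemma}

\begin{proof}
We have $\tilde\theta(x_i^\pm)=x_i^\mp$ and
$\tilde S(x_i^\pm)=-q_i^{\pm1}x_i^\pm$, and both maps send $h_i$ to $-h_i$.
Hence they are commuting involutions which commute with $\Gamma$, and $G$ is
finite. The maps $g=\tilde\theta$ and $g=\tau$ preserve product, coproduct and
antipode, so $g\,(\ad x)\,g^{-1}=\ad g(x)$. Finally, for
$y=\widetilde{S^2(x)}$, equation \eqref{flip} gives
\[
\tilde S\big((\ad x)\,b\big)
=\sum\widetilde{S^2(x_{(2)})}\;\tilde S(b)\;\widetilde{S(x_{(1)})}
=(\ad y)\,\tilde S(b).\qedhere
\]
\end{proof}

Whitehead's first lemma \cite[Ch.~III]{Jac} says that if $E$ is a
finite-dimensional $\lie$-module, then every cocycle, that is, every linear map
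$\delta:\lie\to E$ with $\delta([x,y])=x\,\delta(y)-y\,\delta(x)$, has the form
$\delta(x)=xu$ for some $u\in E$. The same holds if $E$ is \emph{locally
finite}, meaning a sum of finite-dimensional submodules, because
$\delta(\lie)$ then lies in one such submodule. It therefore also holds for
direct products of locally finite modules.

\begin{lemma}\label{lem:lift}
Let $M,N$ be topologically free $U$-modules such that $\ol M,\ol N$ are locally
finite. Then every $\lie$-linear map $\ol M\to\ol N$ lifts to a $U$-linear map
$M\to N$.
\end{lemma}

\begin{proof}
By complete reducibility $\ol M=\bigoplus_kM_k$ with $M_k$ finite-dimensional.
So Whitehead's lemma applies to
$E=\Hom_\CC(\ol M,\ol N)=\prod_kM_k^*\ot\ol N$.

Any $\ch$-linear lift $F$ commutes with $U$ modulo $h$. Suppose that it
commutes with $U$ modulo $h^n$, and set
\[
\delta(x)=h^{-n}(xF-Fx)\bmod h\ \in E .
\]
This depends only on the class of $x$ in $U(\lie)$, and
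$\delta(xy)=x\circ\delta(y)+\delta(x)\circ y$. So $\delta$ restricts to a
cocycle on $\lie$, and there is $u\in E$ with $\delta(x)=x\circ u-u\circ x$ for
$x\in\lie$, hence for all $x\in U(\lie)$. If $\hat u$ is a $\ch$-linear lift of
$u$, then $F-h^n\hat u$ commutes with $U$ modulo $h^{n+1}$. These successive
corrections converge to the required map.
\end{proof}

\section{Abstract quantum Lie algebras}\label{sec:ab}

We begin at $h=0$. Call a bilinear product on $\lie$ \emph{invariant} if
$\lie$ acts on it by derivations and $\Gamma$ by automorphisms. We use two
textbook facts \cite[Chs.~IV and IX]{Jac}: the automorphism group of $\lie$ is
generated by $\Gamma$ and the maps $\exp(\ad x)$, and every automorphism of the
root system is induced by an automorphism of $\lie$ preserving $\cart$.

\begin{lemma}\label{lem:class}
Every invariant product $m$ on $\lie$ is a multiple of the Lie bracket.
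\end{lemma}

\begin{proof}
The product $m$ is preserved by all automorphisms of $\lie$. Let $\psi$ be the
highest root, $s_\psi$ the corresponding reflection, and $e,f$ root vectors for
$\psi,-\psi$. Choose an automorphism $\sigma$ of $\lie$ acting on $\cart$ as
$-s_\psi$. The fixed space of $\sigma$ in $\cart$ is the line $\CC[e,f]$.
Since $\sigma$ fixes the roots $\pm\psi$, it rescales $e$ and $f$, and the two
factors are inverse to each other because $[e,f]$ is fixed. Thus $\sigma$ fixes
$m(e,f)$, which lies in $\cart$ by its weight. So $m(e,f)\in\CC[e,f]$.

After subtracting a multiple of the bracket we may assume $m(e,f)=0$. The
positive root vectors annihilate $e$, and they generate all of $\lie$ from
$f$. Hence $m(e,\lie)=0$. But $\{a\in\lie: m(a,\lie)=0\}$ is an ideal, so it is
all of $\lie$.
\end{proof}

The next definition is that of the abstract algebras $\lie_h$ of \cite{DG},
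with an action of $\Gamma$ added and with no particular model chosen for the
underlying module.

\begin{definition}\label{def:ab}
An \emph{equivariant deformation} of $\lie$ is a topologically free $U$-module
$L$ with a $\ch$-bilinear product $[\,,]_h$, a $\ch$-linear action of $\Gamma$
and an identification $\ol L=\lie$, subject to two conditions.
\begin{enumerate}
\item[(a)] For all $x\in U$, $\tau\in\Gamma$ and $a,b\in L$ we have
$\tau(xa)=\tau(x)\,\tau(a)$ and
\begin{equation}\label{equiv}
x\,[a,b]_h=\sum[x_{(1)}a,\,x_{(2)}b]_h,\qquad
\tau[a,b]_h=[\tau a,\tau b]_h .
\end{equation}
\item[(b)] Modulo $h$ the product is the Lie bracket, the action of $U$ is the
adjoint representation, and $\Gamma$ acts by the diagram automorphisms.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:unique}
Between two equivariant deformations $L,L'$ of $\lie$ there is exactly one
$U$-linear algebra isomorphism. It reduces to the identity of $\lie$.
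\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift} the identity of $\lie$ lifts to a $U$-linear map
$F:L\to L'$. The average $|\Gamma|^{-1}\sum_\tau\tau F\tau^{-1}$ is another
such lift, and it commutes with $\Gamma$. It is bijective because its reduction
is. We may therefore assume that $L$ and $L'$ are the same module for $U$ and
$\Gamma$, carrying two products $m$ and $m'$.

We have $m'\equiv m\pmod h$. If $m'\equiv c\,m\pmod{h^n}$ with $c\in\ch$, then
$h^{-n}(m'-c\,m)$ again satisfies \eqref{equiv}. By Lemma~\ref{lem:class} its
reduction is $\lambda$ times the Lie bracket for some $\lambda\in\CC$, so
$m'\equiv(c+\lambda h^n)\,m\pmod{h^{n+1}}$. In the limit $m'=c\,m$ with
$c\in1+h\ch$. Then $a\mapsto c^{-1}a$ is an isomorphism from $(L,m)$ to
$(L,m')$.

The same induction, with Schur's lemma for $\lie$ in place of
Lemma~\ref{lem:class}, shows that every $U$-linear endomorphism of $L$ is a
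scalar $c\in\ch$. If it is an algebra automorphism then $c^2=c$ and $c\ne0$, so
$c=1$. This proves uniqueness.
\end{proof}

The \emph{gradation} of $L$ is the one by the weight spaces
\[
L^{(\alpha)}=\{a\in L: h_ia=\alpha(h_i)\,a\ \text{ for all }i\}.
\]

\begin{proposition}\label{prop:anti}
Every equivariant deformation $L$ of $\lie$ is \emph{$q$-antisymmetric}. That
is, $L$ has a $q$-conjugation $a\mapsto a^\qc$ which preserves each
$L^{(\alpha)}$ and satisfies
\begin{equation}\label{anti}
[a,b]_h^\qc=-[b^\qc,a^\qc]_h .
\end{equation}
\end{proposition}

\begin{proof}
Let $L^\dagger$ be the complex vector space $L$ with the same action of
$\Gamma$, but with the action of $U$ (scalars included) and the product given
by
\[
x*a=\tilde x\,a,\qquad [a,b]^\dagger=-[b,a]_h .
\]
Nothing has changed modulo $h$. The map $\sim$ commutes with $\Gamma$, and
\eqref{flip} gives
\[
x*[a,b]^\dagger=-\sum[\widetilde{x_{(2)}}\,b,\ \widetilde{x_{(1)}}\,a]_h
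=\sum[x_{(1)}*a,\ x_{(2)}*b]^\dagger .
\]
So $L^\dagger$ is an equivariant deformation too. Let $\qc:L\to L^\dagger$ be
the isomorphism of Proposition~\ref{prop:unique}. As a map of $L$ to itself it
is the identity modulo $h$, and it satisfies \eqref{anti} and
$(xa)^\qc=\tilde x\,a^\qc$. The last identity shows that $\qc$ is $q$-linear
and commutes with the $h_i$, so it preserves the weight spaces. Its square is a
$U$-linear algebra automorphism of $L$, and hence is the identity by
Proposition~\ref{prop:unique}.
\end{proof}

\section{Quantum Lie algebras inside $\uqg$}\label{sec:qlie}

\begin{definition}[\cite{DH,DG}]\label{def:qlie}
A \emph{quantum Lie algebra} $\lqlie$ is an indecomposable $\ad$-submodule
$L\subset U$, free of finite rank over $\ch$ and equipped with the product
$[a,b]_h=(\ad a)\,b$, such that
\begin{enumerate}
\item $\ol L$ is isomorphic to $\lie$ as an algebra,
\item $L$ is stable under $\tilde\theta$, $\tilde S$ and $\Gamma$.
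\end{enumerate}
\end{definition}

Condition 1 concerns only the product. We have to check that it also
determines the actions of $\lie$ and $\Gamma$ on $\ol L$.

\begin{proposition}\label{prop:conc}
Every quantum Lie algebra $L$ is an equivariant deformation of $\lie$.
\end{proposition}

\begin{proof}
The identities for $\tau$ in (a) hold because $\tau$ is a Hopf algebra
automorphism. The remaining one follows from
$xa=\sum x_{(1)}aS(x_{(2)})\,x_{(3)}$ in $U$, which gives
\[
(\ad x)[a,b]_h=(\ad xa)\,b=\sum\big[(\ad x_{(1)})\,a,\ (\ad x_{(2)})\,b\big]_h .
\]

In particular $\lie$ acts by derivations on the simple Lie algebra $\ol L$.
These are inner, so there is a Lie algebra homomorphism $\iota:\lie\to\ol L$
with $x\cdot a=[\iota(x),a]$. If $\iota$ were zero, $U(\lie)$ would act on
$\ol L$ through the counit, and the bracket would be $[a,b]=\epsilon(a)\,b$.
Then $[a,a]=0$ would force $\epsilon(a)=0$, and $\ol L$ would be abelian. So
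$\iota\neq0$, and $\iota$ is an isomorphism because $\lie$ is simple and the
dimensions agree. It commutes with $\Gamma$, since $\ol L$ has no centre and
\[
[\iota(\tau x),\tau a]=\tau(x)\cdot\tau a=\tau(x\cdot a)
=[\tau\iota(x),\tau a].
\]
Identifying $\ol L$ with $\lie$ through $\iota$, we obtain (b).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\lie$ be a finite-dimensional simple complex Lie algebra.
\begin{enumerate}
\item Any two quantum Lie algebras $\lqlie$ are isomorphic as algebras. Exactly
one of the isomorphisms commutes with the adjoint action of $\uqg$.
\item The product of every $\lqlie$ is $q$-antisymmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:conc}, these are special cases of
Propositions~\ref{prop:unique} and~\ref{prop:anti}.
\end{proof}

\begin{remark}
To recover the symmetry of the structure constants, note that $L=\lqlie$ is
the direct sum of its weight spaces. Indeed, an element of $\ol L$ with zero
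image in $U(\lie)$ is central, so $L\cap hU=hL$ and $L/h^nL$ embeds in
$U/h^nU$. The latter is spanned by monomials, which are weight vectors. Hence
$L/h^nL$ is a sum of weight spaces, with the weights of $\lie$, and we can pass
to the limit. Now take a basis of weight vectors and replace each member $v$ by
$\frac12(v+v^\qc)$. In the resulting basis \eqref{anti} reads
$f_{ab}{}^c(h)=-f_{ba}{}^c(-h)$.
\end{remark}

\section{Construction of $\lqlie$}\label{sec:constr}

By the Poincar\'e--Birkhoff--Witt theorem $U(\lie)=\bigoplus_{k\ge0}U^k$, where
$U^k$ is spanned by the $k$-th powers of elements of $\lie$. Each $U^k$ is a
finite-dimensional $\ad$-submodule, stable under the antipode and under the
automorphisms of $\lie$. Let $j$ be the involution of $U(\lie)$ equal to $+1$
on $U^1=\lie$ and to $-1$ on every other $U^k$. It commutes with $\ad\lie$ and
with the action of $G$ on $\ol U=U(\lie)$.

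\begin{proposition}\label{prop:inv}
The map $j$ lifts to a $\ch$-linear involution $J$ of $U$ which commutes with
$\ad U$ and with $G$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:lift}, applied to $M=N=U$ with the adjoint action, gives a lift
$F$ of $j$ commuting with $\ad U$. By Lemma~\ref{lem:G} the average
\[
A=\frac1{|G|}\sum_{g\in G}gFg^{-1}
\]
is a lift of $j$ commuting with both $\ad U$ and $G$. It is $\ch$-linear,
because the scalars are among the operators $\ad x$. As $A^2\equiv1\pmod h$,
the series
\[
J=A\,(A^2)^{-1/2}=A\sum_{k\geq0}\binom{-1/2}{k}(A^2-1)^k
\]
converges, and $J^2=1$ and $J\equiv A\pmod h$. The coefficients of the series
are rational numbers, so $J$ still commutes with $\ad U$ and $G$.
\end{proof}

\begin{theorem}\label{thm:ex}
For every finite-dimensional simple complex Lie algebra $\lie$ there is a
quantum Lie algebra $\lqlie$ inside $\uqg$. It can be chosen so that its image
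in $U(\lie)$ is $\lie$ itself.
\end{theorem}

\begin{proof}
Let $L=\ker(J-1)$. This is an $\ad$-submodule stable under $G$. Since
$U=L\oplus\ker(J+1)$, it is topologically free and
$\ol L=\ker(j-1)=\lie\subset U(\lie)$. Hence $L$ is free of rank $\dim\lie$,
and its product reduces to $(\ad x)\,y=[x,y]$. It is indecomposable because
$\ol L$ is an irreducible $\lie$-module.
\end{proof}

\begin{remark}
Condition 1 of Definition~\ref{def:qlie} might be read as referring to the
image of $L$ in $U(\lie)$ rather than to $L/hL$. This makes no difference. The
proof of Proposition~\ref{prop:inv}, with the averaging omitted, lifts any
direct sum decomposition of the $\lie$-module $\ol L$ to one of $L$. So for
indecomposable $L$ the module $\ol L$ is irreducible, and it maps
isomorphically onto its image in $U(\lie)$ whenever that image is non-zero.
\end{remark}

\end{document}
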